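# Separating gluon cascades from double parton scattering in $J/\psi$ pair production at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study prompt $J/\psi$ pairs at large rapidity separation, where double parton scattering (DPS) competes with the fragmentation of two gluons from a single cascade. We use $k_T$-factorization with a leading-logarithmic ladder and exact longitudinal momentum conservation. We prove that the sum over all gluon pairs has a positive spectral representation in $\cos\Delta\phi$, for any number of emissions and any non-negative fragmentation functions. This gives a sequence of lower bounds on the effective cross section $\sigma_{\rm eff}$, built from measurable azimuthal moments and free of long-distance matrix elements. Each bound is optimal for the moments it uses, and the sequence converges to the true $\sigma_{\rm eff}$. For realistic gluon slopes, already the first bound is stronger than the control-region estimate used by ATLAS. The results are analytic, and no data are fitted.

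## 1 Introduction

Events with two prompt $J/\psi$ mesons are among the main sources of information on DPS and on its parameter $\sigma_{\rm eff}$. The same final state also arises from single parton scattering (SPS). In non-relativistic QCD [1] the SPS rate is quadratic in poorly known long-distance matrix elements (LDMEs), and every determination of $\sigma_{\rm eff}$ has to deal with this background.

One approach is to calculate the background and fit the remainder. In this way Prokhorov, Lipatov, Malyshev and Baranov [2] obtained $\sigma_{\rm eff}=17.5\pm4.1$ mb from LHCb data. They also pointed out that any two gluons of the initial-state cascade can fragment into $J/\psi$ mesons, and their simulation found this to be important at central rapidities. A comparison with ATLAS data followed [3]. High-energy resummation [4] and the complete ${\cal O}(\alpha_s^5)$ terms at large pair transverse momentum [5] are also available. All these predictions depend on the LDMEs and on scale choices.

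The other approach is to assume that SPS vanishes in a control region. LHCb used $1.8<\Delta y<2.5$ and found $\sigma_{\rm eff}=13.1\pm1.8\pm2.3$ mb [6]. ATLAS used $\Delta y\ge1.8$, $\Delta\phi\le\pi/2$ and found $6.3\pm1.6\pm1.0$ mb [7]. Leading-order color octet terms were found not to affect the ATLAS region [8]. A cascade does populate it, because further gluons can take up the recoil. The method then yields only a lower bound on $\sigma_{\rm eff}$, and more data do not remove the bias. The same competition has been studied for Mueller–Navelet jets, again by calculating both mechanisms [9].

Our goal is to eliminate the cascade contribution without calculating its size. We find an exact constraint on its azimuthal shape and show that this constraint is enough to determine $\sigma_{\rm eff}$. Thus the two effects treated numerically in [2,3] can be separated with no LDME input and no empty control region.

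The mathematical tools are known. Stieltjes properties of Feynman integrals have been derived from their parametric form in [10]. The extremal problem we solve is the classical one for Christoffel functions [11], and related determinant bounds are used in effective field theory [12]. To our knowledge, the representation of the energy-conserving cascade and its use for $\sigma_{\rm eff}$ are new.

Section 2 defines the model. Section 3 derives the representation and the bounds and discusses their range of validity. Section 4 contains our conclusions.

## 2 The model

We consider two mesons with $p_T\gg m_\psi$ and rapidities $y_1>y_2$, separated by a large $\Delta y=y_1-y_2$. Their azimuthal separation is denoted by $\phi\in[0,\pi]$. Each meson keeps the direction of its parent gluon, so the cascade contribution is

$$
d\sigma_{\rm casc}=W(p_1,y_1)\,W(p_2,y_2)\,d\sigma_{gg},\qquad
W(p,y)=\int_0^1dz\,D_g^{J/\psi}(z,\mu^2)\,\epsilon(zp,y).
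\tag{1}
$$

Here $p_i=|{\bf p}_i|$ are the gluon transverse momenta, and $\epsilon$ describes the cuts. The fragmentation function contains all LDMEs and feeddown channels. We only need $W\ge0$.

At leading logarithmic accuracy, the CCFM cascade used in [2] gives the same final states as the BFKL ladder [13,14]. We use the latter form. Emissions outside the interval $(y_2,y_1)$ are absorbed into transverse momentum dependent (TMD) gluon densities $f$. Inside it there are $n$ unobserved gluons, with rapidities $y_1>\xi_1>\dots>\xi_n>y_2$ and transverse momenta ${\bf l}_j={\bf q}_{j-1}-{\bf q}_j$. With $\bar\alpha_s=3\alpha_s/\pi$,

$$
\begin{aligned}
\frac{d\sigma_{gg}}{dy_1dy_2\,d^2p_1d^2p_2}
={}&\frac{\bar\alpha_s^2\,(2\eta^2)^{\bar\alpha_s\Delta y}}{2p_1^2p_2^2}
\sum_{n\ge0}\int\prod_{j=1}^nd\xi_j\prod_{j=0}^nd^2q_j\;
f\big(x_A,({\bf q}_0+{\bf p}_1)^2\big)\,f\big(x_B,({\bf q}_n-{\bf p}_2)^2\big)\\
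&\times\prod_{j=1}^n\frac{\bar\alpha_s/\pi}{l_j^2+\eta^2(q_{j-1}^2+q_j^2)} .
\end{aligned}
\tag{2}
$$

As in the Monte Carlo treatments [15], all emitted gluons enter the momentum fractions:

$$
\sqrt s\,x_{A,B}=p_1e^{\pm y_1}+p_2e^{\pm y_2}+\sum_{j=1}^nl_je^{\pm\xi_j}.
\tag{3}
$$

The small parameter $\eta>0$ is an infrared resolution. For a soft emission it acts as a squared gluon mass $m_g^2=2\eta^2q^2$. The usual Regge factors then multiply to the constant $(2\eta^2)^{\bar\alpha_s\Delta y}$, and the BFKL kernel is recovered as $\eta\to0$.

Equation (2) is the full combinatorial sum, with each gluon pair counted once. It differs from showering the inclusive $g^*g^*\to g^*$ cross section and then summing over all pairs. That inclusive cross section already lets every gluon of the ladder act as the hard one. Without a compensating weight or veto, an event with $N$ gluons would be counted $N$ times.

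We take the TMD density to be any superposition, with non-negative coefficients, of the functions

$$
x^{-\lambda}\,(k^2+m_0^2)^{\gamma-1},\qquad \lambda\ge0,\quad\gamma<1,\quad m_0^2\ge0 .
\tag{4}
$$

The coefficients, the parameters and $\alpha_s$ may depend arbitrarily on $p_1,p_2,y_1,y_2$, for instance through the hard scale, but not on $\phi$. To a pair of terms (4), one from each proton, we assign the index

$$
d_0=1+\tfrac12(\lambda_A+\lambda_B)-\gamma_A-\gamma_B .
\tag{5}
$$

Convergence of (2) requires $d_0>0$. We fix a number $d$ that is at least as large as every $d_0$ present. The choice $d=2$ is allowed whenever $\lambda\le1+2\gamma$. This holds comfortably for $x\sim10^{-3}$–$10^{-2}$ at scales near 10 GeV, where $\lambda$ is about $1/2$ and $\gamma$ is positive.

For DPS we use the standard factorized expression, which is flat in $\phi$:

$$
\sigma_{\rm DPS}=\frac{\Sigma}{\sigma_{\rm eff}},\qquad
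\Sigma=\frac12\int_{\rm cuts}d\sigma_\psi\,d\sigma_\psi .
\tag{6}
$$

Here $d\sigma_\psi$ is the measured inclusive $J/\psi$ spectrum. The cuts include the one on $\Delta y$, and must not involve $\phi$. We write the pair distribution as

$$
F(\phi)\equiv\pi\frac{d\sigma}{d\phi}=\sigma_{\rm DPS}+F_{\rm casc}(\phi).
$$

## 3 Results and discussion

We begin with the shape of the cascade contribution. Our central result is that there is a non-negative measure $\nu$ on $0<r\le1$ such that

$$
\boxed{\;F_{\rm casc}(\phi)=\int_{(0,1]}\frac{d\nu(r)}{(1+2r\cos\phi+r^2)^{d}}\;}
\tag{7}
$$

The exponent $d$ does not grow with the number of emissions, and $\nu$ has no weight at $r=0$.

To prove (7), we fix $n$, all rapidities, $p_1$, $p_2$ and one term (4) for each proton. All integrands below are non-negative, so integrations can be interchanged freely.

The momentum fractions (3) are linear in $l_j$, whereas the other factors involve squared momenta. To put them on the same footing we use

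$$
e^{-a}=\int_0^\infty d\tau\,\rho(\tau)\,e^{-\tau a^2},\qquad
\rho(\tau)=\frac{e^{-1/(4\tau)}}{2\sqrt\pi\,\tau^{3/2}},\qquad a\ge0 .
$$

We insert this for each $a_j$ in $(\sum_j a_j)^{-\lambda}=\Gamma(\lambda)^{-1}\int_0^\infty dv\,v^{\lambda-1}\prod_je^{-va_j}$ and integrate over $v$. The result is

$$
\Big(\sum_ja_j\Big)^{-\lambda}
=\frac{\Gamma(\lambda/2)}{2\Gamma(\lambda)}\int\prod_jd\tau_j\,\rho(\tau_j)\,\Big(\sum_j\tau_ja_j^2\Big)^{-\lambda/2}.
\tag{8}
$$

We apply (8) to $x_A^{-\lambda_A}$ and $x_B^{-\lambda_B}$. A factor with $\lambda=0$ is simply absent.

The integrand of (2) is now a product of negative powers of quadratic expressions. The two TMD factors carry powers $1-\gamma_{A,B}$, the two momentum fractions carry $\lambda_{A,B}/2$, and each of the $n$ emissions carries power 1. The total power is $n+1+d_0$.

Feynman parameters combine these factors, with a positive weight, into $Q^{-(n+1+d_0)}$, where

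$$
Q=L({\bf q}_0+{\bf p}_1)^2+R({\bf q}_n-{\bf p}_2)^2+\sum_{j=1}^nt_j({\bf q}_{j-1}-{\bf q}_j)^2+\sum_{j=0}^nu_jq_j^2+C .
\tag{9}
$$

Here $L,R,t_j>0$ and $u_j,C\ge0$, and none of them depends on $\phi$.

Let $T$ be the matrix of the part of $Q$ that is quadratic in the ${\bf q}_j$, and let $Q_{\min}$ be the minimum of $Q$ over these vectors. Integration over the $n+1$ two-dimensional momenta gives

$$
\int\prod_{j=0}^nd^2q_j\;Q^{-(n+1+d_0)}
=\frac{\pi^{n+1}\,\Gamma(d_0)}{\Gamma(n+1+d_0)\det T}\;Q_{\min}^{-d_0}.
\tag{10}
$$

The power of $Q_{\min}$ is therefore independent of $n$.

The matrix $T$ is positive definite and tridiagonal, with off-diagonal entries $-t_j$. The cofactor formula gives $(T^{-1})_{0n}=t_1\cdots t_n/\det T$. The terms of $Q$ linear in the ${\bf q}_j$ are $2L\,{\bf q}_0\cdot{\bf p}_1-2R\,{\bf q}_n\cdot{\bf p}_2$. Completing the square, we find

$$
Q_{\min}=A+2\kappa\,p_1p_2\cos\phi,\qquad
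\kappa=\frac{LR\,t_1\cdots t_n}{\det T}>0,
\tag{11}
$$

with $A$ independent of $\phi$. Since $Q\ge0$ at every angle, $A\ge2\kappa p_1p_2$. Hence (10) is a positive multiple of $(a+\cos\phi)^{-d_0}$ with $1\le a<\infty$.

If $d>d_0$, we raise the power by means of

$$
(a+\cos\phi)^{-d_0}=\frac{\Gamma(d)}{\Gamma(d_0)\Gamma(d-d_0)}\int_0^\infty\frac{u^{d-d_0-1}\,du}{(a+u+\cos\phi)^{d}} .
\tag{12}
$$

Every finite $a\ge1$ equals $(1+r^2)/(2r)$ for one $r\in(0,1]$, so each term has the form (7). The remaining sums and integrals, including the weights $W$ in (1), are non-negative and independent of $\phi$. They preserve this form, which proves (7).

We now turn to $\sigma_{\rm eff}$. The kernel in (7) is the generating function of the Gegenbauer polynomials,

$$
(1+2r\cos\phi+r^2)^{-d}=\sum_{j\ge0}(-r)^jC_j^{d}(\cos\phi).
$$

This suggests measuring the moments

$$
M_j=\frac{(-1)^j}{h_j}\int_0^\pi d\phi\,F(\phi)\,C_j^d(\cos\phi)\sin^{2d}\phi,\qquad
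h_j=\int_0^\pi d\phi\,\big[C_j^d(\cos\phi)\big]^2\sin^{2d}\phi .
\tag{13}
$$

They are weighted event sums. For $d=2$ one has $h_j=\pi(j+1)(j+3)/8$, and

$$
M_0=\frac83\int d\sigma\,\sin^4\phi,\quad
M_1=-4\int d\sigma\,\sin^4\phi\cos\phi,\quad
M_2=\frac{16}{15}\int d\sigma\,\sin^4\phi\,(6\cos^2\phi-1).
\tag{14}
$$

The weights vanish at $\phi=\pi$, which suppresses the back-to-back peak. By orthogonality,

$$
M_j=\sigma_{\rm DPS}\,\delta_{j0}+\int_{(0,1]}r^j\,d\nu(r).
\tag{15}
$$

The endpoint $r=1$ is included by dominated convergence, because $1+2r\cos\phi+r^2\ge\sin^2\phi$. The case $j=0$ shows that $\nu$ is finite whenever the weighted cross section is.

Thus the $M_j$ are the moments of a positive measure on $[0,1]$, and **DPS is exactly its weight at $r=0$**. For a real polynomial $P(r)=\sum_{i=0}^mc_ir^i$ with $c_0=1$, equation (15) gives

$$
\sum_{i,j=0}^mc_ic_jM_{i+j}=\sigma_{\rm DPS}+\int P(r)^2\,d\nu(r)\ \ge\ \sigma_{\rm DPS}.
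\tag{16}
$$

Let $B_m$ be the minimum of the left-hand side over $c_1,\dots,c_m$. We obtain

$$
\boxed{\;\sigma_{\rm eff}\ge\frac{\Sigma}{B_m},\qquad
B_m=\frac{\det(M_{i+j})_{i,j=0}^m}{\det(M_{i+j})_{i,j=1}^m},\qquad
B_1=M_0-\frac{M_1^2}{M_2}\;}
\tag{17}
$$

We assume that the denominator is non-zero. Otherwise $\nu$ has fewer than $m$ points of support, $P$ can vanish on all of them, and the minimum already equals $\sigma_{\rm DPS}$.

These bounds converge. The $B_m$ cannot increase with $m$, and the choice $P=(1-r)^m$ gives

$$
0\le B_m-\sigma_{\rm DPS}\le\int_{(0,1]}(1-r)^{2m}\,d\nu(r)\longrightarrow0 .
\tag{18}
$$

So the azimuthal distribution and the single $J/\psi$ spectrum determine $\sigma_{\rm eff}$ uniquely, however large the cascade contribution is.

Each bound is also optimal. Take the $m$-point Gauss quadrature for the measure $r\,d\nu$, with nodes $r_i\in(0,1]$ and weights $g_i>0$ [11]. Place the weights $g_i/r_i$ at the points $r_i$, and the weight $g_0=M_0-\sum_ig_i/r_i$ at $r=0$. This reproduces $M_0,\dots,M_{2m}$.

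The left-hand side of (16) then equals $g_0+\sum_i(g_i/r_i)P(r_i)^2$. Its minimum is $g_0$, reached at $P=\prod_i(1-r/r_i)$, so $g_0=B_m\ge0$. We have constructed a distribution of the allowed form that has the given moments and a flat part equal to $B_m$. No stronger bound can follow from (7) and these moments.

There is no companion upper bound on $\sigma_{\rm eff}$ from (7) at finite experimental precision. Moving the weight at $r=0$ to a very small positive $r$ changes the moments arbitrarily little.

Next we compare (17) with the ATLAS procedure, taking $d=2$. That procedure estimates $\sigma_{\rm DPS}$ by $B_{\rm ctl}=2\sigma(\phi\le\pi/2)$. The kernel in (7) is convex in $\cos\phi$, whose average over $[0,\pi/2]$ is $2/\pi$. Jensen's inequality therefore gives

$$
B_{\rm ctl}\ge\sigma_{\rm DPS}+\int\frac{d\nu(r)}{(1+\beta r+r^2)^2},\qquad\beta=\frac4\pi .
\tag{19}
$$

Now choose $P=1-\beta r$ in (16). The product

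$$
(1-\beta r)(1+\beta r+r^2)=1-(\beta^2-1)r^2-\beta r^3
$$

decreases on $[0,1]$ from 1 to $2-\beta-\beta^2\approx-0.89$. Hence $P^2<(1+\beta r+r^2)^{-2}$ for $0<r\le1$. For every non-zero cascade contribution, it follows that

$$
\sigma_{\rm DPS}\le\dots\le B_2\le B_1<B_{\rm ctl}.
\tag{20}
$$

The choice $P=(1-r)^2$ gives more. Since $(1-r)^4<(1+r)^{-4}$ on $(0,1]$, we have $B_2<F(0)$, and $F(0)$ is the minimum of $F$. The second bound thus improves on every possible control region in $\phi$.

The statistical cost of the first step is modest. The choice $P=1-\beta r$ corresponds to the event weight

$$
w(\phi)=\sin^4\phi\,\Big[\tfrac83+8\beta\cos\phi+\tfrac{16}{15}\beta^2(6\cos^2\phi-1)\Big].
$$

For a flat sample $\langle w\rangle=1$ and $\langle w^2\rangle\approx4.3$, against $\langle w^2\rangle=2$ for the control region. The statistical error grows by a factor of about 1.5.

The representation (7) extends beyond the model (2) in two directions. First, the proof used only that the two production vertices are non-negative functions of $p_i$ and $y_i$. For collinear incoming gluons this is true of every channel $gg^*\to c\bar c[{}^{2S+1}L_J^{(a)}]$ with a non-negative contribution, without the fragmentation approximation. The same calculation, with ${\bf q}_0=-{\bf p}_1$ and ${\bf q}_n={\bf p}_2$ held fixed, gives (5) with $\gamma_{A,B}=0$. The Born term lies at $\phi=\pi$ and drops out of the moments.

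Second, (7) holds with $d=2$ for the complete tree-level process $gg\to ggg$ at large $\Delta y$, including its non-logarithmic terms. This is the lowest order that reaches the control region. Here the collinear density $G(x)=xg(x)$ may be any smooth positive function.

To see this, put ${\bf p}_3=-{\bf p}_1-{\bf p}_2$ and $x_{1,2}=p_{1,2}e^{\pm y_{1,2}}/\sqrt s$. When gluon 3 is on the side of gluon 1, the cross section factorizes on the known $gg^*\to gg$ matrix element [16]. In transverse variables it is proportional to

$$
\frac{G(x_2)}{p_2^2}\int dz\,G\Big(\frac{x_1}{z}\Big)\frac{(1-z+z^2)^2}{2z(1-z)}
\left[\frac1{p_1^2p_3^2}+\frac{z^2}{p_1^2K^2}+\frac{(1-z)^2}{p_3^2K^2}\right],
\tag{21}
$$

where ${\bf K}={\bf p}_1+z{\bf p}_2$ and $(1-z)/z=p_3e^{y_3}/(p_1e^{y_1})$. Both $p_3^2$ and $K^2$ are positive multiples of $a+\cos\phi$ with $a\ge1$. Each term is therefore of the form (7) with $d=2$, by (12) or by one Feynman parameter.

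We use (21) and its mirror image for $1-z>\delta$, with $\delta=e^{-\Delta y/3}$. The remaining range of $y_3$ has length $\ln(\Lambda^2/p_3^2)$, where $\Lambda^2=\delta^2p_1p_2e^{\Delta y}$. On that range the integrand is $G(x_1)G(x_2)/(p_1^2p_2^2p_3^2)$. Up to terms that vanish as $\Delta y\to\infty$ at fixed $\phi\ne\pi$, its angular dependence is

$$
\frac{1}{p_3^2}\ln\Big(1+\frac{\Lambda^2}{p_3^2}\Big)=\int_0^{\Lambda^2}\frac{du}{p_3^2\,(p_3^2+u)},
\tag{22}
$$

which is again of the required form.

A solvable case shows the size of the improvement. We keep the leading logarithm of the one-emission term, with constant $G$, $D_g^{J/\psi}\propto\delta(1-z)$ and equal lower cuts on $p_1$ and $p_2$. The distribution is proportional to $\int dp_1dp_2/(p_1p_2\,p_3^2)$. With $r=p_{\min}/p_{\max}$ and a convenient normalization,

$$
F_{\rm casc}=\int_0^1\frac{r\,dr}{1+2r\cos\phi+r^2}=\ln\Big(2\cos\frac\phi2\Big)-\frac\phi2\cot\phi .
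\tag{23}
$$

The control-region bias is $2{\cal C}/\pi-\frac12\ln2$, where ${\cal C}$ is Catalan's constant. For $d=1$, which is allowed in this case, the cascade moments are $1/(j+2)$. For $d=2$, the identity $(j+1)C_j^1=C_j^2-C_{j-2}^2$ gives the moments

$$
\frac1{(j+1)(j+2)}-\frac1{(j+3)(j+4)} .
$$

Substitution in (17) leads to the following values.

| Estimate $B$ | Bias $B-\sigma_{\rm DPS}$ | Relative to control region | Illustrative $\Sigma/B$ (mb) |
|---|---|---|---|
| Control region | $0.237$ | $1$ | $6.3$ |
| $B_1$, $d=2$ | $13/90$ | $0.61$ | $7.9$ |
| $B_2$, $d=2$ | $23/310$ | $0.31$ | $9.8$ |
| $B_1$, $d=1$ | $1/18$ | $0.23$ | $10.5$ |
| $B_2$, $d=1$ | $1/72$ | $0.06$ | $12.3$ |

The last column is hypothetical. It assumes that the true value is 13.1 mb [6] and that the whole difference from the ATLAS value is due to a contribution of the shape (23). We do not claim that this is so, but a measurement of the moments would test it.

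Finally, we state the limits of these results. Equations (7) and (15)–(20) are exact in the model of Section 2 for every $\eta>0$. The inequalities (16) are linear in the cross section and survive the limit $\eta\to0$. We have not proved that the convergence in (18) is uniform in $\eta$.

The proof does not cover general next-to-leading logarithmic effects, such as CCFM angular ordering or a coupling that runs along the ladder. Nor does it cover quark splitting vertices, the color singlet pair channel, the fall of the gluon density at large $x$ in (4), or corrections that decrease with $\Delta y$. The last of these need not be small at $\Delta y\approx2$.

The data can check these assumptions. Equation (15) requires $M_j\ge M_{j+1}\ge0$ and $M_1M_3\ge M_2^2$, whatever the DPS rate. Also, $w(\phi)\ge0$ for $\phi\le\pi/2$. Any further SPS contribution confined to that half of the angular range leaves the bound based on $w$ valid.

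## 4 Conclusion

We have shown that the combinatorial gluon fragmentation contribution to $J/\psi$ pair production, summed over all emissions of an energy-conserving leading-logarithmic cascade, has the positive representation (7). Its exponent is fixed by the slopes of the gluon density. The full gluonic tree-level term at large rapidity separation obeys the same representation.

As a result, the azimuthal moments (13) give optimal lower bounds on $\sigma_{\rm eff}$ that converge to its true value. They require no LDMEs, no fragmentation functions and no normalization of the cascade. For $d=2$, the first bound is always stronger than the ATLAS control-region estimate, and the second is stronger than any azimuthal control region.

We have not extracted a new value of $\sigma_{\rm eff}$, since to our knowledge the required moments have not been published. The three sums (14), measured at large $\Delta y$, would be enough to begin.
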